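\documentclass[10pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Assumption}[Lemma]{Assumption}
\newtheorem{Remark}[Lemma]{Remark}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bg}{{\boldsymbol g}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\bp}{{\boldsymbol p}}
\newcommand{\bq}{{\boldsymbol q}}
\newcommand{\br}{{\boldsymbol r}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bt}{{\boldsymbol t}}
\newcommand{\bu}{{\boldsymbol u}}
\newcommand{\bQ}{{\boldsymbol Q}}
\newcommand{\LL}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Large deviations and exact asymptotics for the components\\ of the configuration model}
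\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Bhamidi, Budhiraja, Dupuis and Wu found the exponential rate at which the configuration model produces a component with a prescribed degree distribution, provided that the limiting proportion of vertices of degree one is zero. We remove this restriction and strengthen the result in two directions. First, assuming only that the degree distribution and its mean converge, we prove a large deviation principle for the degree distributions of all components jointly, with an explicit rate function. It also holds for uniform simple graphs. It yields a large deviation principle for the largest component, the exact cost of having no giant component, and the two conjectures of those authors on regular graphs. Second, we go beyond the exponential scale. We find the probability that the configuration model is connected up to a factor $1+o(1)$, uniformly over all degree sequences for which the excess of edges over vertices tends to infinity, and up to universal constants whenever the excess is positive. This gives asymptotic equivalents for the probability of a prescribed component and, when the squared degrees are uniformly integrable, for the number of connected graphs with given degrees.
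\end{abstract}

\section{Introduction}

Large deviations of the component structure are well understood for sparse random graphs with independent edges; see \cite{OC,Puh,AKP} for the Erd\H os--R\'enyi graph and \cite{AKLP} for inhomogeneous graphs. Less is known when the degrees are prescribed. Let $G_n$ be the configuration model on $n$ vertices with limiting degree distribution $\bp=(p_k)_{k\ge1}$. Bollob\'as and Riordan \cite{BR} showed that linear deviations in the size of its giant component are exponentially unlikely. Exact rates were obtained by Bhamidi, Budhiraja, Dupuis and Wu \cite{BBDW}, who considered, for $0\le\bq\le\bp$, the event
\[
E^{n,\eps}(\bq)\doteq\{\text{some component of $G_n$ has $a_k$ vertices of degree $k$, with }|a_k/n-q_k|\le\eps\text{ for all }k\}.
\]
Their main theorem \cite[Theorem 2.6]{BBDW} assumes a bounded moment of order greater than one and $\sum_k(k-2)q_k>0$. It gives the lower bound in
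\begin{equation}\label{eq:intro}
P(E^{n,\eps}(\bq))\approx\exp\{-n[H(\bq)+H(\bp-\bq)-H(\bp)+K(\bq)]\},
\end{equation}
with $H$ and $K$ as in Section \ref{sec:rate}, and the matching upper bound when $p_1=0$, in which case $K(\bq)=0$. The case $p_1>0$ and the extension to simple graphs are left open there. For regular graphs, the rates for several components and for the largest component are conjectured.

The term $K$ is the cost of connectedness, so the problem is tied to counting connected graphs. With the numbers of vertices and edges prescribed, an asymptotic formula is due to Bender, Canfield and McKay \cite{BCM}; see also \cite{PW}. With the degrees prescribed, asymptotic formulas are known for fixed surplus under moment conditions \cite{BS}, and for $O(\sqrt n)$ vertices of degree one by Federico and van der Hofstad \cite{FH}, who pose the case of more such vertices as a problem. General bounds on the probability of being disconnected are in \cite{ARY}. The closest recent work is that of Bell, Donderwinkel and van der Hofstad \cite{BDH}, who count connected graphs with given degrees to exponential order by realizing them as giant components; Andreis and Veshaj \cite{AV} do this for multitype graphs. We know \cite{BDH} only at second hand. We claim no novelty for the exponential rate of the connection probability at linear excess, from which \eqref{eq:intro} can be deduced by a first moment computation.

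In this work we prove \eqref{eq:intro} for every $\bp$ and every $\bq\ne0$ (Theorem \ref{thm:main}), and then answer two questions that \eqref{eq:intro} does not settle. Theorem \ref{thm:ldp} is a Large Deviation Principle (LDP) for all components at once. Theorem \ref{thm:sharp} determines the connection probability up to a factor $1+o(1)$, with no regularity assumption on the degrees. It yields an exact version of \eqref{eq:intro} (Corollary \ref{cor:sharp}) and an analogue of the Bender--Canfield--McKay formula for given degrees (Theorem \ref{thm:count}).

\subsection{Proof techniques and overview of contributions}
We do not use the path space LDP of \cite{BBDW}. For the exact asymptotics we split a connected graph into its $2$-core and a forest, following Pittel and Wormald \cite{PW}. A beta integral then turns the sum over core degrees into a one dimensional integral of expectations under product measures (Proposition \ref{prop:rep}). The only constraint left involves a mixed binomial variable. The local limit theorem for binomial laws therefore suffices, however large the degrees are.

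The LDP needs, in addition, the cost $J$ of having only small components. We bound it by an exponential inequality for the size-biased order in which an exploration finds the vertices, a point of view that goes back to Aldous \cite{Ald}. The bound is attained by moving vertices into large tree-like components until what remains is critical. A similar transfer of mass to intermediate scales occurs in \cite{AKP,AKLP}. The passage to simple graphs uses the switching method \cite{McK}, with a switching that preserves connectedness.

\subsection{Organization of the paper}
Section \ref{sec:results} states the results. Section \ref{sec:rep} gives the integral representation, and Section \ref{sec:sharp} derives the exact asymptotics from it. Sections \ref{sec:upper} and \ref{sec:lower} prove the large deviation upper and lower bounds. Three computational lemmas are proved in Section \ref{sec:aux}.

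\subsection{Notation}
Let $\LL$ be the set of nonnegative sequences $\bq=(q_k)_{k\ge1}$ for which the norm $\|\bq\|\doteq\sum_kk|q_k|$ is finite, with the topology of this norm. Let $\be_k$ be the $k$-th unit vector, and put
\[
|\bq|\doteq\sum_kq_k,\qquad m(\bq)\doteq\tfrac12\|\bq\|,\qquad \ell(\bq)\doteq m(\bq)-|\bq|.
\]
A \emph{configuration} is an integer valued $\ba\in\LL$ with $m(\ba)$ an integer. A multigraph has configuration $\ba$ if it has $a_k$ vertices of degree $k$ for each $k$. It then has $|\ba|$ vertices, $m(\ba)$ edges and \emph{excess} $\ell(\ba)$. The letters $c,C$ denote positive constants, universal unless stated otherwise, and $x\asymp y$ means $cy\le x\le Cy$. We set $0\log0=0$ and $0^0=(-1)!!=1$.

\section{Assumptions and Results}\label{sec:results}

\subsection{The model and the standing assumption}
Given a configuration $\ba$, take labelled vertices, $a_k$ of which carry $k$ labelled half-edges, and pair the half-edges uniformly at random. Call the resulting multigraph $G(\ba)$ and let
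\[
\Pi(\ba)\doteq P(G(\ba)\text{ is connected}),\qquad \Pi(0)\doteq1.
\]
Let $\bn=(n_k)$ be a configuration depending on $n$, with $|\bn|=n$, and put $G_n\doteq G(\bn)$. Let $G_n^*$ be $G_n$ conditioned to be simple, which is a uniform simple graph with the same degrees.

\begin{Assumption}\label{asp}
There is a $\bp\in\LL$ with $\|\bn/n-\bp\|\to0$. Equivalently, $n_k/n\to p_k$ for every $k$ and $\sum_kkn_k/n\to\sum_kkp_k<\infty$.
\end{Assumption}

This is weaker than the assumptions of \cite{BBDW}. It is in force for the large deviation results, but not in Section \ref{sec:exact}.

Call a vertex set \emph{closed} if no edge leaves it. For configurations $\ba^1,\dots,\ba^L$ with sum $\bn$, the expected number of ordered partitions of $G_n$ into closed sets with these configurations is
\begin{equation}\label{eq:N}
\mathcal N(\ba^1,\dots,\ba^L)\doteq\prod_k\frac{n_k!}{a^1_k!\cdots a^L_k!}\cdot\frac{\prod_i(2m(\ba^i)-1)!!}{(2m(\bn)-1)!!}.
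\end{equation}
Given that the parts of such a partition are closed, they carry independent copies of the $G(\ba^i)$.

\subsection{Large Deviation Asymptotics for Prescribed Components}\label{sec:rate}
For $\bq\in\LL$ define $H(\bq)\doteq\sum_kq_k\log q_k-m(\bq)\log m(\bq)$ and
\begin{align*}
K(\bq)&\doteq\sup_{0\le b<1}K_b(\bq),& K_b(\bq)&\doteq m(\bq)\log(1-b^2)-\sum_kq_k\log(1-b^k),\\
J(\bq)&\doteq\sup_{\lambda\ge0}J_\lambda(\bq),& J_\lambda(\bq)&\doteq m(\bq)\log(1+2\lambda)-\sum_kq_k\log(1+k\lambda).
\end{align*}
Also let
\[
F_\bq(b)\doteq\sum_{k\ge3}kq_k\frac{b-b^{k-1}}{1-b^k},\qquad 0\le b<1.
\]
The next lemma evaluates the two suprema. In particular $K$ agrees with the function of \cite{BBDW}, which is defined when $\ell(\bq)>0$.

\begin{Lemma}\label{lem:HKJ}
\begin{enumerate}[\upshape(a)]
\item $H$ is continuous on $\LL$. If $\ell(\bq)\ge0$, then $H(\bq)\ge-m(\bq)(3+\log^+m(\bq))$.
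\item If $\ell(\bq)<0$, then $K(\bq)=\infty$. If $\ell(\bq)=0$, then $K(\bq)=\sum_kq_k\log(2/k)$. If $\ell(\bq)>0$, then $F_\bq'>0$, the equation $F_\bq(\beta)=q_1$ has a unique root $\beta=\beta(\bq)\in[0,1)$, $K(\bq)=K_\beta(\bq)$, and
\begin{equation}\label{eq:beta}
\sum_k\frac{kq_k}{1-\beta^k}=\frac{2m(\bq)}{1-\beta^2}.
\end{equation}
The function $K$ is continuous on $\{\ell\ge0\}$, and $\beta$ is continuous on $\{\ell>0\}$.
\item If $\ell(\br)>0$, then $J(\br)=\infty$. If $\ell(\br)=0$, then $J(\br)=K(\br)$. If $\sum_kk(k-2)r_k\le0$, then $J(\br)=0$. In all other cases $J(\br)=J_\lambda(\br)$, where $\lambda>0$ is the unique root of $\sum_kk(k-2)r_k/(1+k\lambda)=0$.
\item If $\ell(\br)\le0$, then $\br=\bs+\bt$ with $\bs,\bt\in\LL$, $\ell(\bt)=0$ and $(H+J)(\br)=H(\bs)+(H+K)(\bt)$, where
\begin{equation}\label{eq:sub}
\bs=0,\qquad\text{or}\qquad s_1>0\ \text{ and }\ \sum_kk(k-2)s_k\le0.
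\end{equation}
\end{enumerate}
\end{Lemma}

Let $E^{n,\eps}(\bq^1,\dots,\bq^M)$ be the event that there are $M$ distinct components whose configurations $\ba^i$ satisfy $|a^i_k/n-q^i_k|\le\eps$ for all $i$ and $k$.

\begin{Theorem}\label{thm:main}
Let $\bq^1,\dots,\bq^M\in\LL\setminus\{0\}$ satisfy $\sum_i\bq^i\le\bp$. For both $G_n$ and $G_n^*$,
\[
\lim_{\eps\to0}\limsup_{n\to\infty}\frac1n\log P(E^{n,\eps}(\bq^1,\dots,\bq^M))
=H(\bp)-\sum_{i=1}^M(H+K)(\bq^i)-H\Big(\bp-\sum_{i=1}^M\bq^i\Big),
\]
and the same holds with $\liminf$ in place of $\limsup$.
\end{Theorem}

\begin{Remark}
Convergence of the mean cannot be dropped. With $n-1$ vertices of degree one and one of degree $n-1$ we have $\bp=\be_1$. For $G_n$ the event $E^{n,\eps}(\be_1/2)$ is then typical, although $K(\be_1/2)=\infty$.
\end{Remark}

\subsection{LDP for All Components}
List the components by decreasing number of vertices, breaking ties by smallest label. Let $\bQ^n\in\LL^{\mathbb N}$ be the sequence of their configurations divided by $n$, followed by zeros. We use the product topology on $\LL^{\mathbb N}$. If $\bQ=(\bq^i)_{i\ge1}$ satisfies $|\bq^1|\ge|\bq^2|\ge\cdots$ and $\br\doteq\bp-\sum_i\bq^i\ge0$, put
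\begin{equation}\label{eq:I}
I(\bQ)\doteq\sum_{i\ge1}(H+K)(\bq^i)+(H+J)(\br)-H(\bp).
\end{equation}
Otherwise put $I(\bQ)\doteq\infty$. The series has a value in $(-\infty,\infty]$ by Lemma \ref{lem:HKJ}(a),(b).

\begin{Theorem}\label{thm:ldp}
For both $G_n$ and $G_n^*$, the sequence $\bQ^n$ satisfies an LDP in $\LL^{\mathbb N}$ with speed $n$ and rate function $I$. The function $I$ has compact sub-level sets.
\end{Theorem}

\begin{Corollary}[Largest component]\label{cor:max}
Let $M^n$ be the number of vertices in the largest component of $G_n$ or of $G_n^*$. Then $M^n/n$ satisfies an LDP with rate function $I_{\max}(x)\doteq\inf\{I(\bQ):|\bq^1|=x\}$. The cost of having no giant component is $I_{\max}(0)=J(\bp)$.
\end{Corollary}
\begin{proof}
Apply the contraction principle. If $|\bq^1|=0$ and $I(\bQ)<\infty$, then $\bQ=0$.
\end{proof}

\begin{Corollary}[$D$-regular graphs]\label{cor:reg}
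Let $\bp=\be_D$ with $D\ge3$, and put $\phi(x)\doteq(D/2-1)x\log(1/x)$.
\begin{enumerate}[\upshape(a)]
\item For $\bq^i=x_i\be_D$ the limit in Theorem \ref{thm:main} is $-\sum_i\phi(x_i)-\phi(1-\sum_ix_i)$.
\item $I_{\max}(x)=\lfloor1/x\rfloor\phi(x)+\phi(1-x\lfloor1/x\rfloor)$ for $0<x\le1$, and $I_{\max}(x)=\infty$ otherwise.
\end{enumerate}
\end{Corollary}
\begin{proof}
We have $K(x\be_D)=0$ and $H(x\be_D)=\phi(x)+xH(\be_D)$, which gives (a). Since $J(x\be_D)=\infty$ for $x>0$, a nonincreasing sequence $(x_i\be_D)$ has rate $\sum_i\phi(x_i)$ if $\sum_ix_i=1$, and infinite rate otherwise. Suppose $x_1=x>0$. As $\phi$ is concave and $\phi(0)=0$, merging a tail of total mass at most $x$ into one term does not increase the sum. A concave function on the polytope $\{y\in[0,x]^L:\sum_iy_i=1\}$ is minimized at a vertex, and at a vertex at most one coordinate lies outside $\{0,x\}$. This gives (b).
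\end{proof}

Parts (a) and (b) prove Conjectures 2.9 and 2.10 of \cite{BBDW}. In the first, the sign of the right side has to be reversed, since as printed it is positive.

\subsection{Exact Asymptotics}\label{sec:exact}
For a configuration $\ba$ with $\ell=\ell(\ba)\ge1$, write $m=m(\ba)$ and $\beta=\beta(\ba)$, and define
\begin{equation}\label{eq:hat}
\nu\doteq\frac{1-\beta^2}{2m}\sum_{k\ge2}\frac{k(k-1)\beta^{k-2}}{1-\beta^k}a_k,\qquad
\Lambda\doteq\frac{1-\beta^2}{2m}F_\ba'(\beta),\qquad
\hat\Pi(\ba)\doteq\frac{1-\nu}{\sqrt\Lambda}\cdot\frac{\prod_k(1-\beta^k)^{a_k}}{(1-\beta^2)^m}.
\end{equation}
The last fraction equals $e^{-K(\ba)}$.

\begin{Theorem}\label{thm:sharp}
As $\ell(\ba)\to\infty$, uniformly over all configurations,
\[
\Pi(\ba)=(1+o(1))\hat\Pi(\ba).
\]
Moreover, for every configuration with $\ell\ge1$,
\begin{equation}\label{eq:order}
\Pi(\ba)\asymp\hat\Pi(\ba)\asymp\frac{\sqrt{\ell/m}}{1-\beta}\,e^{-K(\ba)}.
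\end{equation}
\end{Theorem}

\begin{Corollary}\label{cor:sharp}
Let $\ba\le\bn$ be any sequences of configurations with $\ell(\ba)\to\infty$ and $m(\bn)=O(m(\ba))$. The probability that $G_n$ has a component with configuration exactly $\ba$ is
\[
(1+o(1))\sum_{i\ge1:\ i\ba\le\bn}\frac{(-1)^{i-1}}{i!}\,\mathcal N(\underbrace{\ba,\dots,\ba}_{i},\bn-i\ba)\,\hat\Pi(\ba)^i.
\]
The sum has a bounded number of terms and is of the order of its first term. That term is the only one if $2a_k>n_k$ for some $k$.
\end{Corollary}
\begin{proof}
The number $X$ of such components is bounded, say by $L$. Its $i$-th factorial moment equals $\mathcal N(\ba,\dots,\ba,\bn-i\ba)\Pi(\ba)^i$ and is at most $L^iP(X\ge1)$. Now use inclusion--exclusion, Theorem \ref{thm:sharp}, and $P(X\ge1)\le EX$.
\end{proof}

\begin{Theorem}\label{thm:count}
Consider degree sequences $(d_1,\dots,d_N)$ with configurations $\ba$ such that $\ell(\ba)\to\infty$ and the squared degree of a uniformly chosen vertex is uniformly integrable. Put
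\[
\tilde\nu\doteq\frac{1-\beta^2}{2m}\sum_k\frac{k(k-1)}{1-\beta^k}a_k.
\]
The number of connected simple graphs on $\{1,\dots,N\}$ with these degrees is
\[
(1+o(1))\,\frac{(2m-1)!!}{\prod_vd_v!}\,\hat\Pi(\ba)\,\exp\Big(-\frac{\tilde\nu-\nu}2-\frac{\tilde\nu^2-\nu^2}4\Big).
\]
\end{Theorem}

\section{Representation of the Connection Probability}\label{sec:rep}

Let $\omega(i)\doteq i\binom{2i}{i}4^{-i}$, so that $(2i-1)!!=2^i(i-1)!\,\omega(i)$ and $\omega(i)\sim\sqrt{i/\pi}$. We first record two standard facts in the uniform form that we need.

\begin{Lemma}\label{lem:basic}
Let $\ba\ne0$ be a configuration and $m=m(\ba)$.
\begin{enumerate}[\upshape(a)]
\item $\omega(m+1)\Pi(\ba+\be_2)=\omega(m)\Pi(\ba)$.
\item If $a_2=0$, then $1-\Pi(\ba)\le C2^{a_1}m^{-1/3}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Each connected pairing for $\ba+\be_2$ arises exactly once by inserting the new vertex into one of the $2m$ oriented edges of a connected pairing for $\ba$. So $\Pi(\ba+\be_2)=\frac{2m}{2m+1}\Pi(\ba)$, and this factor equals $\omega(m)/\omega(m+1)$.

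(b) Let $1\le i\le m/2$, $u=i/m$ and $z=u^i(1-u)^{m-i}$. By Stirling's formula, a given vertex set with $2i$ half-edges is closed with probability at most $Cz$. For $0<x\le1$ the number of such sets is at most $x^{-2i}2^{a_1}(1+x^3)^{2m/3}$. For $x^3=u/(1-u)$ this equals $2^{a_1}z^{-2/3}$. Finally, sum $z^{1/3}\le(i/m)^{1/3}2^{-(i-1)/3}$ over $i$.
\end{proof}

For the rest of this section fix $\ba$ with degrees $d_1,\dots,d_N$, with $\ell=m-N\ge1$, and with $a_1\ge1$. Then $0<\beta<1$. Put
\[
\alpha\doteq1-\beta,\qquad \theta\doteq\frac{2\beta}{1+\beta},\qquad \delta\doteq1-\nu,\qquad h\doteq\beta\ell.
\]
Under $P_0$, mark each half-edge independently with probability $\alpha$, conditionally on every vertex receiving a mark. Let $j_v$ be the number of marks at $v$, let $T_v\doteq1_{\{j_v=1\}}$ and $\theta_v\doteq E_0T_v$, and define
\[
T\doteq\sum_vT_v,\quad W\doteq\sum_v(j_v-2)^+,\quad R\doteq\sum_v(d_v-j_v)(1-T_v),\quad \kappa\doteq\ell+\#\{v:j_v\ge3\}.
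\]
On $\{W=2\ell\}$, the configuration model with degrees $(j_v:j_v\ge3)$ has $\kappa\in[\ell,3\ell]$ edges. Let $\Pi_{\rm ker}$ be its connection probability.

For $s\in\mathbb R$ let $P_s$ have density proportional to $e^{sT}$ with respect to $P_0$. The vertices remain independent under $P_s$. Put
\[
\Psi(s)\doteq m\log(1-\theta+\theta e^s)-\sum_v\log(1-\theta_v+\theta_ve^s).
\]

\begin{Proposition}\label{prop:rep}
We have
\[
\Pi(\ba)=\frac{e^{-K(\ba)}}{\omega(m)}\int_{\mathbb R}e^{-\Psi(s)}E_s\big[R\,\omega(\kappa)\,\Pi_{\rm ker};\,W=2\ell\big]\,ds.
\]
\end{Proposition}
\begin{proof}
The $2$-core of a connected pairing is obtained by repeatedly deleting vertices of degree one. It is connected and has excess $\ell$. Mark the half-edges of the core and, at each vertex outside the core, the half-edge that points towards the core. The core vertices are then those with $j_v\ge2$, and $W=2\ell$.

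Fix a marking with $W=2\ell$. We count the connected pairings that induce it. Note that $1\le T<m$. The core vertices carry $2(m-T)$ marks, so exactly $T$ half-edges are unmarked, and $R$ of these are at core vertices. By Lemma \ref{lem:basic}(a), the number of connected pairings of the core half-edges is
\[
2^{m-T}(m-T-1)!\,\omega(\kappa)\Pi_{\rm ker}.
\]
The other $T$ marked half-edges must be matched to the unmarked ones so as to form trees hanging from the core. Depth-first search identifies these matchings with the orderings $v_1,\dots,v_T$ of the vertices outside the core for which $R+\sum_{i\le t}(d_{v_i}-2)$ first vanishes at $t=T$. The steps are at least $-1$ and sum to $-R$, so by the cycle lemma there are $R\,(T-1)!$ such orderings. Dividing by $(2m-1)!!$, we see that the marking contributes
\[
2^{-T}\,\frac{(T-1)!\,(m-T-1)!}{(m-1)!}\cdot\frac{R\,\omega(\kappa)\Pi_{\rm ker}}{\omega(m)}
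\]
to $\Pi(\ba)$. Its $P_0$-probability is
\[
\frac{\alpha^{2m-T}\beta^T}{\prod_v(1-\beta^{d_v})}=e^{K(\ba)}2^{-T}\theta^T(1-\theta)^{m-T}.
\]
The substitution $u=\theta e^s/(1-\theta+\theta e^s)$ gives
\[
\frac{(T-1)!\,(m-T-1)!}{(m-1)!}=\int_0^1u^{T-1}(1-u)^{m-T-1}du=\theta^T(1-\theta)^{m-T}\int_{\mathbb R}\frac{e^{sT}\,ds}{(1-\theta+\theta e^s)^m}.
\]
Summing over markings proves the formula.
\end{proof}

Let $w_v\doteq E_0(j_v-2)^+$, set $\theta_i\doteq0$ for $N<i\le m$, and define
\[
A\doteq\sum_{i=1}^m(\theta_i-\theta)^2,\quad B\doteq\sum_v\theta_vw_v,\quad V\doteq\Var_0W,\quad \bar R\doteq E_0R,\quad\bar\kappa\doteq E_0\kappa.
\]

\begin{Lemma}\label{lem:means}
We have $E_0T=m\theta$, $E_0W=2\ell$, $\bar R=m\theta\delta$, $\bar\kappa=m(1-\theta)\delta$, and
\[
AV+B^2=(m\theta)^2(1-\theta)\delta\Lambda.
\]
\end{Lemma}

It follows that
\begin{equation}\label{eq:hat2}
\ell\le\bar\kappa\le3\ell,\qquad \bar R=\frac{2\beta\bar\kappa}{\alpha}\asymp\frac h\alpha,\qquad
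\hat\Pi(\ba)=e^{-K(\ba)}\frac{\bar R\sqrt{\bar\kappa/m}}{\sqrt{AV+B^2}}.
\end{equation}
We need two further variables. With $R'\doteq\sum_v(2-d_v)T_v$ we have $R=R'+2\ell-W$. Next, order the half-edges at each vertex. Let $\rho_v$ be the number of half-edges at $v$ that come after its second mark, with $\rho_v=0$ if $j_v=1$, and put $\rho\doteq\sum_v\rho_v$. Neither the conditioning nor the tilt affects the half-edges that follow a second mark. Hence
\begin{equation}\label{eq:mixed}
\text{under every $P_s$, the conditional law of $W$ given $\rho$ is }\mathrm{Bin}(\rho,\alpha).
\end{equation}
The next lemma shows that all fluctuations are governed by the single scale $h$.

\begin{Lemma}\label{lem:est}
The following hold with universal constants.
\begin{enumerate}[\upshape(a)]
\item $\ell\asymp\sum_{v:d_v\ge3}\min\{\alpha d_v,(\alpha d_v)^2\}$ and $2h/\alpha\le a_1\le3\beta(2\ell+a_1)$. These bounds also hold when $a_1=0$, with $\beta=0$ and $\alpha=1$.
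\item For all $s$, $\Psi(s)\ge ch\min\{s^2,|s|\}$. For $|s|\le1$, $\Psi(s)=\frac12As^2(1+O(s))$. If $a_1\ge2$ and $s\le0$, then $\Psi(s)\ge2|s|-C$.
\item For $|s|\le1$ we have $E_s[\alpha\rho]\ge2\ell/e$, and
\begin{gather*}
E_s[\alpha\rho]=2\ell-Bs+O(hs^2),\qquad \Var_s(\alpha\rho)=V-2h+O(h|s|),\\
\sum_vE_s\big|\alpha\rho_v-E_s[\alpha\rho_v]\big|^k\le Ch\qquad(k=2,3).
\end{gather*}
\item $A\asymp h$, $V\asymp h$ and $0\le B\le2h$.
\item For all $s$, $E_sR\le\bar R\max\{1,e^{-s}\}$. For $|s|\le1$,
\[
E_s\big[(R'/\bar R-1)^2+(\kappa/\bar\kappa-1)^2\big]\le C(s^2+1/h).
\]
\end{enumerate}
\end{Lemma}

\section{Proofs of Theorems \ref{thm:sharp} and \ref{thm:count}}\label{sec:sharp}

\subsection{Proof of Theorem \ref{thm:sharp}}
The second relation in \eqref{eq:order} follows from \eqref{eq:hat2} and Lemma \ref{lem:est}(d) when $a_1\ge1$. When $a_1=0$ it follows from $\hat\Pi(\ba)=\sqrt{(m-a_2)/m}$ and $\ell\le m-a_2\le3\ell$.

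Every sequence of configurations with $\ell\ge1$ has a subsequence of one of the three types below. It suffices to show that $\Pi/\hat\Pi\to1$ in the first two cases, and that $\Pi/\hat\Pi$ stays bounded away from $0$ and $\infty$ in the third.

\medskip\noindent\textbf{Case 1: $h\to\infty$.}
Then $\ell\to\infty$. By Lemma \ref{lem:basic}(b), $\omega(\kappa)\Pi_{\rm ker}\sim\sqrt{\kappa/\pi}$ uniformly on $\{W=2\ell\}$. By Proposition \ref{prop:rep} and \eqref{eq:hat2}, it is enough to prove that
\begin{equation}\label{eq:goal}
\int_{\mathbb R}e^{-\Psi(s)}E_s[Z;\,W=2\ell]\,ds=\frac1{\sqrt{AV+B^2}}+o(1/h),\qquad Z\doteq\frac{R\sqrt\kappa}{\bar R\sqrt{\bar\kappa}}.
\end{equation}
By Lemma \ref{lem:est}(b),(e), the range $|s|>1$ contributes at most $C\int_1^\infty e^{s-chs}ds=o(1/h)$.

For $|s|\le1$ we use the binomial local limit theorem. If $\varphi$ is the standard normal density and $\sigma^2\doteq\alpha\beta\rho\to\infty$, then
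\begin{equation}\label{eq:llt}
\sup_k\big|\sigma P(\mathrm{Bin}(\rho,\alpha)=k)-\varphi((k-\alpha\rho)/\sigma)\big|\to0,
\end{equation}
uniformly in $\alpha$. By Chebyshev's inequality and Lemma \ref{lem:est}(c), $P_s(\alpha\rho<\ell/e)\le Ch/\ell^2\le C/h$. Off this event $\sigma^2\ge h/e$, so \eqref{eq:mixed} gives
\begin{equation}\label{eq:anti}
P_s(W=2\ell)\le Ch^{-1/2}\qquad(|s|\le1).
\end{equation}
On $\{W=2\ell\}$ we have $|Z-1|\le\sqrt3\,|R'/\bar R-1|+|\kappa/\bar\kappa-1|$. The Cauchy--Schwarz inequality, \eqref{eq:anti} and Lemma \ref{lem:est}(b),(e) show that replacing $Z$ by $1$ changes the integral over $[-1,1]$ by at most
\[
C\int_{-1}^1e^{-chs^2}(|s|+h^{-1/2})h^{-1/4}\,ds=O(h^{-5/4}).
\]

Pass to a subsequence along which $(A,B,V)/h\to(A_0,B_0,V_0)$. Fix $y\in\mathbb R$ and let $s=y/\sqrt h$. Then $\Psi(s)\to A_0y^2/2$. By Lemma \ref{lem:est}(c) and Lyapunov's theorem, the $P_s$-law of $(\alpha\rho-2\ell)/\sqrt h$ converges to the normal law with mean $-B_0y$ and variance $V_0-2$, which may be zero. In particular $\sigma^2/h\to2$ in probability. Averaging \eqref{eq:llt} over $\rho$ convolves this law with a centered normal law of variance $2$. Therefore
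\[
\sqrt h\,P_s(W=2\ell)\to(2\pi V_0)^{-1/2}e^{-B_0^2y^2/(2V_0)}.
\]
By \eqref{eq:anti}, Lemma \ref{lem:est}(b) and dominated convergence,
\[
h\int_{-1}^1e^{-\Psi(s)}P_s(W=2\ell)\,ds\to\int_{\mathbb R}\frac{e^{-(A_0+B_0^2/V_0)y^2/2}}{\sqrt{2\pi V_0}}\,dy=\frac1{\sqrt{A_0V_0+B_0^2}}.
\]
This proves \eqref{eq:goal}.

\medskip
In the other two cases we may assume $a_2=0$. Indeed, $\ell$, $\beta$, $K(\ba)$, $m(1-\nu)$ and $m\Lambda$ do not depend on $a_2$, so neither does $\sqrt m\,\hat\Pi(\ba)$. By Lemma \ref{lem:basic}(a), neither does $\omega(m)\Pi(\ba)$. Moreover $m\ge\ell$ still holds after the vertices of degree two are removed.

\medskip\noindent\textbf{Case 2: $\ell\to\infty$ and $h$ is bounded.}
This includes the case $a_1=0$. Here $\beta\to0$, and $a_1=O(1)$ by Lemma \ref{lem:est}(a). So $\Pi(\ba)\to1$ by Lemma \ref{lem:basic}(b). Since $2m\le a_1+3(2\ell+a_1)$, we have $m\beta=O(1)$, and hence $0\le K(\ba)\le C(a_1\beta+m\beta^3)\to0$. From \eqref{eq:hat}, $\nu\to0$ and $\Lambda\to1$. Thus $\hat\Pi(\ba)\to1$.

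\medskip\noindent\textbf{Case 3: $\ell$ is fixed.}
Constants may now depend on $\ell$. Every configuration of positive excess admits a connected pairing. If $\alpha$ is bounded away from zero, Lemma \ref{lem:est}(a) leaves only finitely many configurations, and there is nothing to prove.

Suppose that $\alpha\to0$. Then $h\asymp1$, $a_1\to\infty$ and $\bar R\asymp1/\alpha$. On $\{W=2\ell\}$ the multiset $(j_v:j_v\ge3)$ takes boundedly many values, so $\omega(\kappa)\Pi_{\rm ker}\asymp1$. We therefore have to show that
\[
\int_{\mathbb R}e^{-\Psi(s)}E_s[R;\,W=2\ell]\,ds\asymp1/\alpha.
\]
The upper bound follows from the first bound in Lemma \ref{lem:est}(e) and the two lower bounds on $\Psi$ in part (b).

For the lower bound let $|s|\le1$. Then $\Psi(s)\le C$, and $\alpha\rho$ has mean at least $2/e$ and bounded second moment. The Paley--Zygmund and Markov inequalities give $P_s(c\le\alpha\rho\le C)\ge c$. For such $\rho$, \eqref{eq:mixed} and the Poisson limit theorem give $P_s(W=2\ell\mid\rho)\ge c$. On that event $R\ge\rho-2\ell\ge c/\alpha$. This completes the proof.\qed

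\subsection{Proof of Theorem \ref{thm:count}}
Pass to a subsequence along which $\ba/N$ converges to some $\bq\in\LL$ together with its second moment. The maximal degree satisfies $\Delta=o(\sqrt N)$. A \emph{short cycle} $\gamma$ is a set of $|\gamma|\in\{1,2\}$ pairs of half-edges that forms a loop, or two parallel edges between distinct vertices. Let $X$ be the number of short cycles in $G(\ba)$, and let $P^{\rm c}$ denote probability conditional on connectedness. Put
\[
\xi\doteq(\tilde\nu-\nu)/2+(\tilde\nu^2-\nu^2)/4.
\]
This is bounded, since $0\le\nu\le\tilde\nu\le\sum_vd_v^2/(2m)$. Each simple graph corresponds to $\prod_vd_v!$ pairings, so we must show that $P^{\rm c}(X=0)=e^{-\xi}+o(1)$.

Take a set of $i$ disjoint pairs of half-edges, with $i$ fixed. Delete these half-edges and identify the vertices that the pairs join. If this creates a vertex of degree zero, the pairs cannot all occur in a connected graph once $N$ is large. Otherwise we obtain a configuration $\ba'$, and
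\begin{equation}\label{eq:contract}
P^{\rm c}(\text{the $i$ pairs occur})=(1+o(1))(2m)^{-i}\,\Pi(\ba')/\Pi(\ba).
\end{equation}
With $\beta'\doteq\beta(\ba')$, the definition of $K$ gives
\begin{equation}\label{eq:sandwich}
K_{\beta'}(\ba)-K_{\beta'}(\ba')\le K(\ba)-K(\ba')\le K_\beta(\ba)-K_\beta(\ba').
\end{equation}
If the pairs form vertex-disjoint short cycles, then $(2m)^{-i}e^{K_\beta(\ba)-K_\beta(\ba')}$ is the product over these cycles of
\[
z(\gamma)\doteq\Big(\frac{1-\beta^2}{2m}\Big)^{|\gamma|}\,\frac{1-\beta^{\sum_{v\in\gamma}(d_v-2)}}{\prod_{v\in\gamma}(1-\beta^{d_v})}\le(2m)^{-|\gamma|}.
\]
This weight vanishes when contracting $\gamma$ creates a vertex of degree zero. There are $\binom{d_v}2$ possible loops at $v$, and $2\binom{d_u}2\binom{d_v}2$ possible double edges between $u$ and $v$. Since $\sum_vd_v^4=o(N^2)$, it follows that $\sum_\gamma z(\gamma)=\xi+o(1)$.

\medskip\noindent\textbf{Case 1: $\ell(\bq)>0$.}
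We use the method of moments, as in \cite{Bol}. Uniformly in the chosen pairs, $\ba'/N\to\bq$. So $\beta$ and $\beta'$ tend to $\beta(\bq)<1$, and the prefactors $(1-\nu)/\sqrt\Lambda$ of $\ba$ and $\ba'$ have the same positive limit. The outer expressions in \eqref{eq:sandwich} are sums of boundedly many terms $\pm\log(1-b^k)$, evaluated at $b=\beta'$ and $b=\beta$. They are therefore bounded and differ by $o(1)$. By Theorem \ref{thm:sharp}, the probability \eqref{eq:contract} is always $O(N^{-i})$, and it equals $(1+o(1))\prod z(\gamma)$ for vertex-disjoint short cycles.

A union of distinct short cycles that are not vertex-disjoint has minimal degree at least two, and has $i$ edges and $i'<i$ vertices. There are $O(N^{i'}\Delta^{2(i-i')})=o(N^i)$ ways to place it, so such unions contribute $o(1)$ to the factorial moments of $X$. Tuples that share a vertex also contribute only $O(\sum_vd_v^4/N^2)=o(1)$ to $(\sum_\gamma z(\gamma))^k$. Thus the $k$-th factorial moment of $X$ under $P^{\rm c}$ is $\xi^k+o(1)$ for every $k$, and the claim follows.

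\medskip\noindent\textbf{Case 2: $\ell(\bq)=0$.}
Let $\alpha=1-\beta$. Lemma \ref{lem:est}(a) gives $\alpha^2\#\{v:d_v\ge3\}=O(\ell)=o(N)$, and hence $\alpha\,\#\{v:d_v\ge3\}=o(N)$. By uniform integrability,
\[
\tilde\nu-\nu\le\frac\alpha m\sum_{v:d_v\ge3}d_v^2\to0,
\]
so $\xi\to0$. Contracting one short cycle lowers $\ell$ by one, and creates a vertex whose degree is at most twice the largest degree on the cycle. Put $\alpha'=1-\beta'$. If $2\alpha'\le\alpha$, then Lemma \ref{lem:est}(a), applied to $\ba'$ and to $\ba$, gives $\ell-1\le C(\alpha'/\alpha)\ell$. So $\alpha'\ge c\alpha$ in all cases. Now \eqref{eq:order}, \eqref{eq:contract} and \eqref{eq:sandwich} give $P^{\rm c}(\gamma\text{ occurs})\le Cz(\gamma)$. Hence $P^{\rm c}(X\ge1)\to0$, as required.\qed

\section{Large Deviation Upper Bounds}\label{sec:upper}

From now on Assumption \ref{asp} holds. It has three simple consequences. First, all $\bq$ with $0\le\bq\le\bn/n$ for some $n$ lie in one compact set $\mathcal K\subset\LL$, on which the norm topology is that of coordinatewise convergence. Second, any $o(n)$ vertices have total degree $o(n)$. Third, there are $O(\sqrt n)$ distinct degrees. Hence there are $e^{o(n)}$ configurations $\ba\le\bn$, and for fixed $L$ Stirling's formula gives, uniformly in \eqref{eq:N},
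\begin{equation}\label{eq:stirling}
\frac1n\log\mathcal N(\ba^1,\dots,\ba^L)=H(\bp)-\sum_{i=1}^LH(\ba^i/n)+o(1).
\end{equation}

We use the usual exploration of $G(\ba)$. The unpaired half-edges of the vertices found so far are called \emph{active}. At each step, an active half-edge is paired with a uniformly chosen other unpaired half-edge. When no half-edge is active, a new vertex is chosen with probability proportional to its degree.

\begin{Lemma}\label{lem:conn}
For every configuration $\ba$ and every $0\le b<1$, we have $\Pi(\ba)\le\dfrac{2m(\ba)+1}{1-b}\,e^{-K_b(\ba)}$.
\end{Lemma}
\begin{proof}
We may assume $m=m(\ba)\ge1$ and $b=e^{-t}>0$. Start the exploration from a fixed root. As in \cite{JL}, give the half-edges independent exponential clocks of rate one, and take the partner at each step to be the next eligible half-edge whose clock rings. The waiting times are independent exponential variables with rates $2m-1,2m-3,\dots,1$, and they are independent of the pairing. Let $\tau$ be their sum. In a connected graph, every vertex other than the root is found when one of its own clocks rings. Therefore
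\[
\Pi(\ba)\,P(\tau\le t)\le\prod_{v\ne\text{root}}(1-b^{d_v})\le\frac1{1-b}\prod_k(1-b^k)^{a_k}.
\]
The exponential density of rate $2i-1$ is at least $\frac{2i-1}{2i}$ times that of rate $2i$. A sum of independent exponential variables with rates $2,4,\dots,2m$ has the law of the maximum of $m$ independent ones with rate $2$. So
\[
P(\tau\le t)\ge(1-b^2)^m\prod_{i=1}^m\frac{2i-1}{2i}\ge\frac{(1-b^2)^m}{2m}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{lem:dust}
For all $\lambda\ge0$ and $\sigma>0$ there is a $\gamma>0$ such that, for all $n$ and all configurations $\ba\le\bn$,
\[
P(\text{every component of $G(\ba)$ has at most $\gamma n$ edges})\le2(1+2\lambda)^{3\sigma n}e^{-J_\lambda(\ba)}.
\]
\end{Lemma}
\begin{proof}
Call the event $\mathcal E$, write $m=m(\ba)$, and take $\gamma\le\sigma$. On $\mathcal E$ there are never more than $2\gamma n$ active half-edges. Let $Y$ be the number of steps that pair two active half-edges. If at most $2\gamma n$ half-edges are active and more than $\sigma n$ edges remain to be formed, such a step has conditional probability at most $\gamma/\sigma$. Since $m=O(n)$, for small enough $\gamma$ we get
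\[
P(\mathcal E,\,Y>2\sigma n)\le2^m(\gamma/\sigma)^{\sigma n}\le(1+2\lambda)^{-m}\le e^{-J_\lambda(\ba)}.
\]

Let $U$ be the set of vertices found up to some moment. At most $|U|+Y$ edges have then been formed. So on $\mathcal E\cap\{Y\le2\sigma n\}$, every such $U$ satisfies
\begin{equation}\label{eq:segments}
\sum_{v\in U}(d_v-2)\le2\gamma n+2Y\le6\sigma n.
\end{equation}
The vertices are found in size-biased order. This is the law of the order of independent exponential variables $\tau_v$ with rates $d_v$. Define $t$ by $e^{2t}=1+2\lambda$. If the sum in \eqref{eq:segments} is at most $6\sigma n$ for all the sets $\{v:\tau_v\le u\}$, then integration over $u\in[0,t]$ gives $\sum_v(d_v-2)(t-\tau_v)^+\le6\sigma nt$. For $d_v=k$,
\[
Ee^{-(k-2)(t-\tau_v)^+}=e^{-kt}+\int_0^tke^{-ku-(k-2)(t-u)}du=\frac{1+k\lambda}{(1+2\lambda)^{k/2}}.
\]
Markov's inequality now gives $P(\mathcal E,\,Y\le2\sigma n)\le e^{6\sigma nt}e^{-J_\lambda(\ba)}$.
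\end{proof}

\noindent\textbf{Upper bound in Theorem \ref{thm:main} for $G_n$.}
The probability of the event is at most
\begin{equation}\label{eq:union}
\sum\mathcal N(\ba^0,\ba^1,\dots,\ba^M)\prod_{i=1}^M\Pi(\ba^i),\qquad \ba^0\doteq\bn-\sum_{i=1}^M\ba^i,
\end{equation}
where the sum runs over the $e^{o(n)}$ admissible choices of $\ba^1,\dots,\ba^M$. Fix $b_1,\dots,b_M\in[0,1)$ and apply \eqref{eq:stirling} and Lemma \ref{lem:conn}. The functions $H$ and $K_{b_i}$ are continuous. Letting $n\to\infty$ and then $\eps\to0$ therefore gives the claimed bound with $K_{b_i}(\bq^i)$ in place of $K(\bq^i)$. Now optimize over the $b_i$.

\medskip\noindent\textbf{Local upper bound in Theorem \ref{thm:ldp} for $G_n$.}
We show that
\begin{equation}\label{eq:localup}
\inf_{\mathcal O\ni\bQ}\limsup_{n\to\infty}\frac1n\log P(\bQ^n\in\mathcal O)\le-I(\bQ),
\end{equation}
where $\mathcal O$ runs over open sets. If $\bQ$ is not ordered, or if $\sum_i\bq^i\not\le\bp$, then some neighborhood of $\bQ$ has probability zero for large $n$.

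Otherwise fix $\lambda$ and $\sigma$, and take $\gamma$ from Lemma \ref{lem:dust}. Consider the event that the first $M$ coordinates of $\bQ^n$ are within $\eps$ of those of $\bQ$. Each further component has at most $n/M$ vertices, and so at most $\gamma n$ edges if $M$ and $n$ are large. We may therefore multiply each term of \eqref{eq:union} by the bound of Lemma \ref{lem:dust} for $\ba^0$. Arguing as before, the left side of \eqref{eq:localup} is at most
\[
H(\bp)-\sum_{i\le M}(H+K)(\bq^i)-(H+J_\lambda)\Big(\bp-\sum_{i\le M}\bq^i\Big)+3\sigma\log(1+2\lambda).
\]
Let $M\to\infty$, using the continuity of $H+J_\lambda$. Then let $\sigma\to0$ and optimize over $\lambda$.

\section{Large Deviation Lower Bounds}\label{sec:lower}

Let $\Delta$ be the maximal degree of a configuration $\ba$. Let $\Delta^*$ be the largest total degree of a set of at most $2\Delta+2$ of its vertices.

\begin{Lemma}\label{lem:switch}
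If $\Delta^*\le m(\ba)/2$, then
\[
P(G(\ba)\text{ is simple})\ge e^{-3\Delta^*/2},\qquad P(G(\ba)\text{ is simple and connected})\ge e^{-3\Delta^*/2}\,\Pi(\ba).
\]
\end{Lemma}
\begin{proof}
The \emph{defect} of a pairing is $m$ minus the number of unordered pairs of distinct adjacent vertices. Let $f_i$ be the number of pairings with defect $i$, counting only connected pairings for the second bound.

In a pairing with defect $i\ge1$, choose an oriented edge $uv$ that is a loop or has a parallel edge. There are at least $2i$ choices. Then choose an oriented edge $xy$ neither of whose ends is equal or adjacent to $u$ or $v$. There are at least $2(m-\Delta^*)\ge m$ choices. Pair the four half-edges anew as $ux$ and $vy$. This lowers the defect by one or two. It also preserves connectedness, because $u$ and $v$ are still equal or adjacent.

The operation can be undone once the two half-edges at $u$ and $v$ are specified, and there are at most $2m\Delta^*$ ways to specify them. So $if_i\le\Delta^*(f_{i-1}+f_{i-2})$, where $f_{-1}=0$. The polynomial $f(x)=\sum_if_ix^i$ thus satisfies $f'(x)\le\Delta^*(1+x)f(x)$ for $x\ge0$. Hence $f(1)\le e^{3\Delta^*/2}f(0)$.
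\end{proof}

Uniformly over $\ba\le\bn$ we have $\Delta^*=o(n)$. So both factors in the lemma are $e^{-o(n)}$ whenever $m(\ba)$ is of order $n$. For the first of them this is known from \cite{BR}.

Call $\bu\in\LL\setminus\{0\}$ \emph{elementary} if it has finite support and either $\ell(\bu)>0$ or $\bu$ is a multiple of $\be_2$. Every $\bq\ne0$ with $\ell(\bq)\ge0$ is a limit of elementary vectors $\bu\le\bq$. Indeed, unless $\bq$ is a multiple of $\be_2$, it has $q_k>0$ for some $k\ge3$. We can then decrease $q_1$ slightly if it is positive, and truncate at a high degree. For finitely supported $\bu$, write $[n\bu]$ for the configuration $(2\lfloor nu_k/2\rfloor)_k$.

\begin{Lemma}\label{lem:lower}
Let $\bu^1,\dots,\bu^L$ be elementary, where $L\ge0$, and let $\bs$ have finite support and satisfy \eqref{eq:sub}. Suppose that $\bs+\sum_i\bu^i\le(1-\eta)\bp$ for some $\eta>0$. Put $\bg\doteq\bp-\bs-\sum_i\bu^i$ and
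\[
\chi\doteq(|\bs|+|\bg|)\log(|\bs|+|\bg|)-|\bs|\log|\bs|-|\bg|\log|\bg|.
\]
Let $\mathcal E_n$ be the event that $G_n$ is simple, has distinct components with configurations $[n\bu^1],\dots,[n\bu^L]$, and has no other component with more than $2m(\bg)n$ edges. Then
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log P(\mathcal E_n)\ge H(\bp)-\sum_{i=1}^L(H+K)(\bu^i)-H(\bs)-H(\bg)-\chi.
\end{equation}
\end{Lemma}
\begin{proof}
For large $n$, $\ba^0\doteq\bn-[n\bs]-\sum_i[n\bu^i]$ is a configuration, and $\ba^0/n\to\bg\ne0$. Let $X$ count the ordered partitions into closed sets with configurations $[n\bu^1],\dots,[n\bu^L],[n\bs],\ba^0$ that satisfy three conditions: all parts are simple, the first $L$ are connected, and the next has no component with more than $m(\bg)n$ edges. For large $n$, $X\ge1$ implies $\mathcal E_n$.

We have $\Pi([n\bu^i])\ge e^{-nK(\bu^i)-o(n)}$. This follows from \eqref{eq:order} and the continuity of $K$ if $\ell(\bu^i)>0$, and from Lemma \ref{lem:basic}(a) if $\bu^i$ is a multiple of $\be_2$. By Lemma \ref{lem:switch}, requiring these parts and the last part to be simple costs a factor $e^{-o(n)}$.

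If $\bs\ne0$, then $G([n\bs])$ has bounded degrees, so by Lemma \ref{lem:switch} it is simple with probability bounded away from zero. For bounded degrees with $s_1>0$ and $\sum_kk(k-2)s_k\le0$, the largest component has $o(n)$ vertices in probability \cite[Theorem 2.3]{JL}. So the conditions on this part hold with probability bounded away from zero.

By \eqref{eq:stirling}, $\liminf n^{-1}\log EX$ is at least the right side of \eqref{eq:lower} without the term $\chi$. The first $L$ parts are components, so $X\le n^Le^{n\chi+o(n)}$ deterministically. Dividing $EX$ by this bound proves the lemma.
\end{proof}

\subsection{Completing the proofs of Theorems \ref{thm:main} and \ref{thm:ldp}}
Since $P(G_n\text{ is simple})=e^{-o(n)}$, the upper bounds of Section \ref{sec:upper} also hold for $G_n^*$. The event in Lemma \ref{lem:lower} includes simplicity, so that lemma gives lower bounds for both models.

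For the lower bound in Theorem \ref{thm:main} we may assume that $\ell(\bq^i)\ge0$ for all $i$. Apply Lemma \ref{lem:lower} with $\bs=0$, so that $\chi=0$, and with elementary $\bu^i\le(1-\eta)\bq^i$. Let $\eta\to0$ and $\bu^i\to\bq^i$. The continuity of $H$ and $K$ completes the proof of Theorem \ref{thm:main}.

For Theorem \ref{thm:ldp}, let $I(\bQ)<\infty$ and let $\mathcal O$ be a neighborhood of $\bQ$. We may assume that $\mathcal O$ restricts only finitely many coordinates. By Lemma \ref{lem:HKJ}, $\ell(\bq^i)\ge0$ for all $i$, and $\br=\bs+\bt$ as in part (d) of that lemma. Form the list
\[
\bq^1,\dots,\bq^M,\underbrace{\bt/M,\dots,\bt/M}_{M}
\]
and discard its zero entries. Since $\ell(\bt)=0$, we have $M(H+K)(\bt/M)=(H+K)(\bt)$. Multiply the $i$-th entry by $1-i\eta$, which breaks any ties among the $|\bq^i|$ in the right order. Replace it by a close elementary vector $\bu^i$ below it, and replace $\bs$ by a truncation of $(1-\eta)\bs$. Lemma \ref{lem:lower} applies to these vectors.

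Now refine the approximations, then let $\eta\to0$, and then let $M\to\infty$. In this iterated limit $\bg\to0$ and $\chi\to0$, and the right side of \eqref{eq:lower} tends to $-I(\bQ)$. Moreover $\mathcal E_n$ eventually implies $\bQ^n\in\mathcal O$ for large $n$. Indeed, the components that approximate the nonzero $\bq^i$ appear in the right order, while every other component has at most $n\max\{2m(\bg),m(\bt)/M\}$ edges. Hence
\[
\liminf_{n\to\infty}\frac1n\log P(\bQ^n\in\mathcal O)\ge-I(\bQ).
\]
Together with \eqref{eq:localup}, this gives the weak LDP and the lower semicontinuity of $I$ \cite[Theorem 4.1.11]{DZ}. All $\bQ^n$ lie in the compact set $\mathcal K^{\mathbb N}$, so the full LDP holds and $I$ has compact sub-level sets.\qed

\section{Proofs of Auxiliary Lemmas}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:HKJ}}
(a) For $x\ge0$ we have $x\log(1/x)\le kx+e^{-k}$. So the series in $H$ converges uniformly on compact subsets of $\LL$, which gives continuity. With $m=m(\bq)>0$, write $H(\bq)=\sum_kq_k\log(q_k/m)-\ell(\bq)\log m$. The same inequality at $x=q_k/m$ bounds the sum below by $-3m$, and $0\le\ell(\bq)\le m$.

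(b) Differentiation gives
\begin{equation}\label{eq:Kprime}
\partial_bK_b(\bq)=\frac{q_1-F_\bq(b)}{1-b^2}.
\end{equation}
As noted in \cite{BBDW}, for $k\ge3$ the inequality of arithmetic and geometric means gives
\[
\frac{d}{db}\,\frac{b-b^{k-1}}{1-b^k}=\frac{1-b^2}{(1-b^k)^2}\Big(\sum_{i=0}^{k-2}b^{2i}-(k-1)b^{k-2}\Big)>0.
\]
Also $F_\bq(0)=0$ and $F_\bq(1-)=q_1+2\ell(\bq)$. This proves the statements for $\ell(\bq)>0$, including the continuity of $\beta$; equation \eqref{eq:beta} says that $b\,\partial_bK_b(\bq)$ vanishes at $\beta$. It also shows that $K_b(\bq)$ is nondecreasing in $b$ if $\ell(\bq)\le0$. Now write
\begin{equation}\label{eq:Ksplit}
K_b(\bq)=\ell(\bq)\log(1-b^2)+\sum_kq_k\log\frac{1-b^2}{1-b^k}.
\end{equation}
The last logarithm is at most $k$ in absolute value and tends to $\log(2/k)$ as $b\to1$. This gives the values of $K$ for $\ell\le0$. Extended to $b=1$ by its limit, \eqref{eq:Ksplit} is upper semicontinuous on $[0,1]\times\{\ell\ge0\}$. Hence $K$ is upper semicontinuous on $\{\ell\ge0\}$. It is lower semicontinuous as a supremum of continuous functions.

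(c) We have
\[
J_\lambda(\br)=\ell(\br)\log(1+2\lambda)+\sum_kr_k\log\frac{1+2\lambda}{1+k\lambda},
\]
and the sum tends to $\sum_kr_k\log(2/k)$ as $\lambda\to\infty$. For $\lambda>0$,
\[
\partial_\lambda J_\lambda(\br)=\frac{\lambda}{(1+\lambda)(1+2\lambda)}\Big(\sum_{k\ge3}k(k-2)r_k\frac{1+\lambda}{1+k\lambda}-r_1\Big).
\]
The bracket decreases continuously from $\sum_kk(k-2)r_k\in(-\infty,\infty]$ to $2\ell(\br)$. It decreases strictly unless $r_k=0$ for all $k\ge3$. All four statements follow.

(d) If $\ell(\br)=0$, take $\bs=0$. Suppose $\ell(\br)<0$, so that $r_1>0$. If $\sum_kk(k-2)r_k\le0$, take $\bt=0$. Otherwise take $\lambda$ from (c), and put $s_k=r_k/(1+k\lambda)$ and $t_k=\lambda ks_k$. Then $\sum_kk(k-2)s_k=0$, $|\bt|=m(\bt)=2\lambda m(\bs)$, and $m(\br)=(1+2\lambda)m(\bs)$. By (b), $(H+K)(\bt)=\sum_kt_k\log(s_k/m(\bs))$. Therefore
\[
H(\bs)+(H+K)(\bt)=\sum_kr_k\log s_k-m(\br)\log m(\bs)=H(\br)+J_\lambda(\br).
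\]
This completes the proof.\qed

\subsection{Proof of Lemma \ref{lem:means}}
Let $g_v\doteq E_0j_v=\alpha d_v/(1-\beta^{d_v})$. Then $\theta_v=\beta^{d_v-1}g_v$ and $g_v-\beta\theta_v=\alpha d_v$. Also $(j_v-2)^+=j_v+T_v-2$, $\Var_0j_v=\beta g_v(1-\theta_v)$, and $\operatorname{Cov}_0(j_v,T_v)=\theta_v(1-g_v)$.

Compute $(b\,\partial_b)^2K_b(\ba)$ at $b=\beta$, once from the definition and once from \eqref{eq:Kprime}. This gives
\[
\Lambda=2-\frac{(1-\beta^2)^2}{2m}\sum_v\frac{d_v^2\beta^{d_v-2}}{(1-\beta^{d_v})^2}.
\]
Put $S\doteq2m/(1+\beta)$, so that $\beta S=m\theta$. From \eqref{eq:beta}, the definition of $\nu$ and the last display,
\[
\sum_vg_v=S,\qquad\sum_v\theta_v=\beta S,\qquad\sum_v(d_v-1)\theta_v=\beta S\nu,\qquad\sum_vg_v\theta_v=\frac{\beta S(2-\Lambda)}{1+\beta}.
\]
Hence $E_0T=m\theta$, $E_0W=(1+\beta)S-2N=2\ell$, and $\bar R=E_0R'=m\theta\delta$. Next, $\kappa=m-T-\#\{v:j_v=2\}$ and $P_0(j_v=2)=\alpha(d_v-1)\theta_v/(2\beta)$. Since $\alpha S/2=m(1-\theta)$, this gives $\bar\kappa=m(1-\theta)\delta$.

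Using $\beta\theta_v=g_v-\alpha d_v$ once more, we find $\sum_v\theta_v^2=S\big[\frac{2-\Lambda}{1+\beta}-\alpha(2-\delta)\big]$. Substitution yields
\begin{align*}
A&=\sum_v\theta_v^2-m\theta^2=S\Big[\alpha\delta-\frac\Lambda{1+\beta}\Big],\qquad\qquad
B=\sum_v\theta_v(g_v+\theta_v-2)=S[\alpha\delta-\Lambda],\\
V&=\sum_v\big[\beta g_v(1-\theta_v)+2\theta_v(1-g_v)+\theta_v(1-\theta_v)\big]=S[(1+\beta)\Lambda-\alpha\delta].
\end{align*}
Therefore $AV+B^2=S^2\alpha\delta\Lambda\beta^2/(1+\beta)=(m\theta)^2(1-\theta)\delta\Lambda$.\qed

\subsection{Proof of Lemma \ref{lem:est}}
The law of the marks at $v$ under $P_s$ has density
\begin{equation}\label{eq:density}
\frac{e^{sT_v}}{1+\theta_v(e^s-1)}\in[e^{-|s|},e^{|s|}]
\end{equation}
with respect to its law under $P_0$. So the tilt changes the mean of a nonnegative function of these marks by a factor in $[e^{-|s|},e^{|s|}]$. The same is true of the variance of any function of them, since $\Var X=\min_xE(X-x)^2$.

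Vertices of degree at most two contribute only constants to $W$, $\rho$, $R'$ and $\kappa$. For a vertex of degree $d=d_v\ge3$, write $x=x_v\doteq\alpha d$. We claim that
\begin{equation}\label{eq:vertex}
w_v\asymp\min\{x,x^2\},\qquad 1-\theta_v\le x,\qquad\theta_v\le\min\{\beta,\,C\beta e^{-x/2}\}.
\end{equation}
Since $\theta_v=d\beta^{d-1}/(1+\beta+\dots+\beta^{d-1})$, we have $\beta^{d-1}\le\theta_v\le\beta^{(d-1)/2}$. This gives the last two bounds. If $x\le1$, then $1-\beta^d\asymp x$, and so
\[
cx^2\le P_0(j_v=3)\le w_v\le E_0\tbinom{j_v}3\le Cx^2.
\]
If $x>1$, then $x-2\le w_v\le E_0j_v\le Cx$. Also $w_v\ge c$ in this case, by comparison with $\alpha=1/d$, because the law of $j_v$ has monotone likelihood ratio in $\alpha$. This proves \eqref{eq:vertex}.

\medskip
(a) The first statement follows from \eqref{eq:vertex} and $\sum_vw_v=2\ell$. When $a_1=0$, it follows from $\sum_{d_v\ge3}(d_v-2)=2\ell$. For the second, use $a_1=F_\ba(\beta)$ together with
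\[
\sum_{k\ge3}(k-2)a_k=2\ell+a_1,\qquad k-2\le k\,\frac{1-\beta^{k-2}}{1-\beta^k}\le3(k-2)\quad(k\ge3).
\]

(b) Let $f(y)\doteq y-1-\log y$, and for $1\le i\le m$ let
\[
y_i\doteq\frac{1+\theta_i(e^s-1)}{1+\theta(e^s-1)}.
\]
By Lemma \ref{lem:means}, $\sum_iy_i=m$, so $\Psi(s)=\sum_if(y_i)$. For $|s|\le1$ we have $y_i\in[1/e,e]$ and $y_i-1=(\theta_i-\theta)s(1+O(s))$. This gives the expansion.

The $\ell$ indices $i>N$ share one value $y$, and the $a_1$ vertices of degree one have the value $e^sy$. Since $f\ge0$,
\[
\Psi(s)\ge\ell f(y)+a_1f(e^sy).
\]
One of $|\log y|$ and $|s+\log y|$ is at least $|s|/2$. Also $f(e^t)\ge c\min\{t^2,|t|\}$, and $\min\{\ell,a_1\}\ge h$ by (a). This gives the first bound. The last bound follows from $f(y)\ge2\log y-C$ and $f(e^sy)\ge-s-\log y-1$.

\medskip
(c) By \eqref{eq:mixed} and \eqref{eq:density},
\[
E_s[\alpha\rho]=E_sW=\sum_v\frac{w_v}{1+\theta_v(e^s-1)}.
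\]
This is at least $2\ell/e$, and it equals $2\ell-Bs+O(Bs^2)$. By \eqref{eq:vertex}, $0\le B\le\beta\sum_vw_v=2h$.

Let $k\in\{2,3\}$ and $d_v\ge3$. If $x\le1$, then $0\le\alpha\rho_v\le1$ and $\beta\ge2/3$. So $E_0(\alpha\rho_v)^k\le w_v\le C\beta w_v$. If $x>1$, put $Y_v\doteq d_v-2-\rho_v\ge0$. For $i\ge1$, the event $Y_v\ge i$ requires that at most one of the first $i+1$ half-edges is marked. So $P_0(Y_v\ge i)\le C(1+i\alpha)\beta^i$, and
\[
E_0(\alpha Y_v)^k\le C\alpha^k\sum_{i\ge1}i^{k-1}(1+i\alpha)\beta^i\le C\beta\le C\beta w_v.
\]
In both cases \eqref{eq:density} gives $E_s|\alpha\rho_v-E_s[\alpha\rho_v]|^k\le C\beta w_v$, and these bounds sum to at most $Ch$. Finally, \eqref{eq:mixed} gives $V=2h+\Var_0(\alpha\rho)$. The formula for $\Var_s(\alpha\rho)$ then follows from the remark after \eqref{eq:density}.

\medskip
(d) The bounds on $B$ and $V$ were obtained in the proof of (c). Letting $s\to0$ in (b) gives $A\ge ch$. Vertices of degree two have $\theta_v=\theta$, so discarding them changes neither $A$ nor the average $\theta$ of the $\theta_i$. Thus $A$ is at most $\sum\theta_i^2$ and at most $\sum(1-\theta_i)^2$, where both sums are over the remaining indices. If $\beta\le1/6$, then by \eqref{eq:vertex} and (a) the first sum is at most $a_1+\beta(2\ell+a_1)\le Ch$. If $\beta>1/6$, the second sum is at most $\ell+\sum_{d_v\ge3}\min\{1,x_v^2\}\le C\ell\le Ch$.

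\medskip
(e) The first bound follows from \eqref{eq:density}, because the contribution of $v$ to $R$ vanishes when $T_v=1$. For $d_v\ge3$, \eqref{eq:vertex} gives $(x_v+x_v^2)\theta_v(1-\theta_v)\le C\beta w_v$. Hence, for $|s|\le1$,
\[
\alpha^2\Var_sR'\le C\sum_{d_v\ge3}x_v^2\theta_v(1-\theta_v)\le Ch,\qquad
\alpha|E_sR'-\bar R|\le C|s|\sum_{d_v\ge3}x_v\theta_v(1-\theta_v)\le Ch|s|.
\]
Since $\bar R\asymp h/\alpha$, this proves the estimate for $R'$. The variable $\kappa-\ell$ is a sum of independent indicators with $P_0$-mean at most $2\ell$. So $\Var_s\kappa\le C\ell$ and $|E_s\kappa-\bar\kappa|\le C\ell|s|$. As $\bar\kappa\ge\ell\ge h$, the estimate for $\kappa$ follows.\qed

\end{document}
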